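\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lie}{\mathbf L}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spann}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Elementary Approach to Borel--Weil Theory\\
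over Commutative Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G(\cA)$ be the $1$-connected Banach--Lie group attached to a complex
semisimple Lie algebra and a commutative unital Banach algebra $\cA$, and
let $P(\cA)$ be a connected parabolic subgroup. Neeb and Sepp\"anen proved
that a homogeneous line bundle over $G(\cA)/P(\cA)$ has a non-zero
holomorphic section exactly when its character is a product of pullbacks
of fundamental characters by evaluation maps. We give a short proof of
this theorem. It takes one arbitrary section, writes it in two affine
charts and compares a single Laurent coefficient. No structure theory of
the space of sections is needed.
\end{abstract}

\section{Introduction}\label{sec:1}

A complex semisimple Lie algebra $\g$, a parabolic subalgebra $\fp$ and a
commutative unital Banach algebra $\cA$ determine a $1$-connected
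Banach--Lie group $G(\cA)$ with Lie algebra $\g\otimes\cA$ and a connected
subgroup $P(\cA)$ with Lie algebra $\fp\otimes\cA$. The quotient
$X(\cA)=G(\cA)/P(\cA)$ is a flag manifold with coordinates in $\cA$, and
every holomorphic character $\chi$ of $P(\cA)$ defines a line bundle
$\cL_\chi$ over it.

In \cite[Thm.~4.2]{NS11} Neeb and Sepp\"anen determined the characters
$\chi$ for which $\cL_\chi$ has non-zero holomorphic sections. They are
the finite products of fundamental characters of $P(\C)$, pulled back
along algebra homomorphisms $\cA\to\C$. The difficult direction is
necessity, and its proof in \cite{NS11}, the only one we are aware of, has
three ingredients.
\begin{enumerate}
\item[(1)] There is a section invariant under the unipotent group opposite
to $P(\cA)$. This is taken from the structure theory of spaces of sections
in \cite{MNS10}, which rests on coinduced Fr\'echet modules and the
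Peter--Weyl Theorem for locally convex spaces.
\item[(2)] A matrix identity is lifted to the universal covering group of
$\SL_2(\cA)_0$. With (1), it yields a multiplicative holomorphic function
on $\cA$.
\item[(3)] This function is turned into a character of the algebra of
$S_n$-invariants in a completed projective tensor power of $\cA$. The
character is then extended to the full tensor power by means of the
isotypic decomposition and the Gelfand--Mazur Theorem.
\end{enumerate}

In this note we prove the same theorem by more elementary means. The main
point is that (1) can be omitted. Any section which does not vanish at the
base point gives, for each relevant simple root, two entire functions
$F,H$ on $\cA$ with
\[
F(e^c)=e^{\lambda(c)}H(e^{-c})\quad\text{and}\quad H(0)\neq0,
\]
where $\lambda$ is a component of the derivative of $\chi$. This formula
comes from a single conjugation in $G(\cA)$, which replaces (2). One
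Laurent coefficient of it shows that $e^{\lambda(c)}$ is a polynomial in
$e^c$. In place of (3) we then need only a maximal ideal of the algebraic
tensor power and Newton's identities.

The note is organized as follows. Section~\ref{sec:2} fixes the notation.
Section~\ref{sec:3}, which involves no Lie theory, shows that the equation
above forces $\lambda$ to be a sum of algebra homomorphisms. In
Section~\ref{sec:4} we construct sections by pullback and state the
theorem (Theorem~\ref{thm:main}). Its proof is completed in
Section~\ref{sec:5}. We use no result of \cite{NS11}, and we refer to
\cite{MNS10} only for the manifold structure of $X(\cA)$, which is part of
the statement.

Several of our steps have precedents. For $\cA=\C$, the comparison of two
charts is the textbook computation of the sections of $\cO(n)$ on the
Riemann sphere, and the identity in Lemma~\ref{lem:weyl} is a standard
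relation in Chevalley groups (\cite[\S3]{St68}). The idea of finding the
homomorphisms $\cA\to\C$ in a tensor power of $\cA$ is taken from
\cite{NS11}. Equation \eqref{eq:eigen} below has the form of the
terminating Frobenius recursion in the theory of $n$-homomorphisms of
Buchstaber and Rees. They use the elements $\delta(b)$ of
Lemma~\ref{lem:alg} in \cite{BR08}, and they split $n$-homomorphisms of
finitely generated algebras into sums of homomorphisms in
\cite[Thm.~3.4]{BR02}. Splitting theorems of this kind are also known for
pseudocharacters (\cite{Ta91}). Closest to our
Proposition~\ref{prop:fe} is the work of Khudaverdian and Voronov
\cite{KV11}, who obtain $e^{\lambda(\log a)}$ as the leading coefficient
of $e^{\lambda(\log(\1+za))}$ at $z=\infty$. What we add is that the same
comparison works for an arbitrary section of $\cL_\chi$, so that no
special section has to be constructed first.

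Related classifications exist in other categories of representations.
Janssens and Neeb \cite{JN15} treat bounded unitary representations over
continuous inverse algebras. They work without line bundles, but they keep
step (3). On the algebraic side, symmetric powers of $\cA$ govern the
highest weights of Weyl modules; see \cite{CP01}, \cite{FL04} and
\cite{CFK10}.

\section{Preliminaries}\label{sec:2}

Throughout, $\cA$ is a commutative complex Banach algebra with unit $\1$,
and $\hat\cA$ is the set of unital algebra homomorphisms
$\eta\colon\cA\to\C$. These are continuous because $\eta(a)$ lies in the
spectrum of $a$. The logarithm series shows that the exponentials $e^c$,
$c\in\cA$, fill a neighborhood of $\1$.

We need two basic facts on functions on $\cA$. First, a holomorphic
function $F\colon\cA\to\C$ has a Taylor expansion
\[
F(za)=\sum_{k\geq0}z^kF_k(a,\ldots,a)\quad\text{for}\quad z\in\C,\ a\in\cA,
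\]
with continuous symmetric $k$-linear forms $F_k$. Second, a symmetric
multilinear form $\Psi$ is zero if $\Psi(a,\ldots,a)=0$ for all $a$ in a
non-empty open set. Indeed, restriction to affine lines extends this
identity to all $a$, and then polarization applies.

Let $\g$ be a finite dimensional complex semisimple Lie algebra with
Cartan subalgebra $\fh$, roots $\Delta$, positive roots $\Delta^+$ and
simple roots $\Pi$. We denote coroots by $\check\alpha$ and fundamental
weights by $\omega_\alpha$, so that
$\omega_\alpha(\check\beta)=\delta_{\alpha,\beta}$ for
$\alpha,\beta\in\Pi$. With the sign convention of \cite{NS11}, a subset
$\Pi_\Sigma\subseteq\Pi$ defines the parabolic subalgebra
\[
\fp=\fh\oplus\bigoplus_{\beta\in\Sigma}\g_\beta,\qquad
\Sigma=(-\Delta^+)\cup
\big(\Delta\cap\Spann_\Z(\Pi\setminus\Pi_\Sigma)\big).
\]
Every parabolic subalgebra has this form for suitable $\fh$ and
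$\Delta^+$.

The bracket of $\g(\cA)=\g\otimes\cA$ is $\cA$-bilinear. We abbreviate
$x\otimes a$ to $ax$ and identify $\g$ with $\g\otimes\1$. Let $G(\cA)$ be
the $1$-connected complex Banach--Lie group with Lie algebra $\g(\cA)$,
and let $P(\cA)$ be the connected Lie subgroup with Lie algebra
$\fp(\cA)=\fp\otimes\cA$. Then $X(\cA)=G(\cA)/P(\cA)$ is a complex
manifold, over which $G(\cA)$ is a holomorphic principal bundle
(\cite[Sec.~1]{MNS10}).

For a holomorphic character $\chi\colon P(\cA)\to\C^\times$ with
derivative $\Lie(\chi)$, we define continuous linear functionals on $\cA$
by
\begin{equation}\label{eq:lambda}
\lambda^\chi_\alpha(c):=\Lie(\chi)(c\check\alpha),
\qquad\alpha\in\Pi_\Sigma .
\end{equation}

\begin{lemma}\label{lem:char}
The derivative $\Lie(\chi)$ vanishes on $\g_\beta\otimes\cA$ for all
$\beta\in\Sigma$, and $\chi$ is determined by the functionals
$\lambda^\chi_\alpha$, $\alpha\in\Pi_\Sigma$.
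\end{lemma}

\begin{proof}
The functional $\Lie(\chi)$ annihilates all brackets in $\fp(\cA)$. These
include $2ax=[a\check\beta,x]$ for $x\in\g_\beta$, $\beta\in\Sigma$. They
also include $a\check\beta$ for $\beta\in\Pi\setminus\Pi_\Sigma$, because
then $\pm\beta\in\Sigma$. As the simple coroots span $\fh$, the
functionals \eqref{eq:lambda} determine $\Lie(\chi)$. Since $P(\cA)$ is
connected, they determine $\chi$.
\end{proof}

\section{Sums of algebra homomorphisms}\label{sec:3}

This section provides a criterion for a linear functional on $\cA$ to be a
finite sum of elements of $\hat\cA$. We begin with its algebraic part.

\begin{lemma}\label{lem:alg}
Let $\lambda\colon\cA\to\C$ be linear and $n\geq1$. Suppose that a
non-zero $n$-linear form $\Phi$ on $\cA$ satisfies
\begin{equation}\label{eq:eigen}
\sum_{j=1}^n\Phi(a_1,\ldots,ba_j,\ldots,a_n)
=\lambda(b)\,\Phi(a_1,\ldots,a_n)
\end{equation}
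for all $b,a_1,\ldots,a_n\in\cA$. Then $\lambda=\eta_1+\cdots+\eta_n$ with
$\eta_j\in\hat\cA$.
\end{lemma}

\begin{proof}
Let $\cB=\cA^{\otimes n}$ be the algebraic tensor power, let
$\iota_j\colon\cA\to\cB$ be the inclusion of the $j$th factor, and put
$\delta=\iota_1+\cdots+\iota_n$. We regard $\Phi$ as a non-zero linear
functional on the commutative algebra $\cB$. Then \eqref{eq:eigen} says
that $\Phi$ annihilates the ideal generated by the elements
$\delta(b)-\lambda(b)\1$, $b\in\cA$. This ideal is therefore proper and
lies in a maximal ideal $M$.

The quotient $\K=\cB/M$ is a field containing $\C$, and the $\iota_j$
induce unital $\C$-algebra homomorphisms $\eta_j\colon\cA\to\K$ with
$\eta_1+\cdots+\eta_n=\lambda$. For $b\in\cA$, all power sums
$\sum_j\eta_j(b)^k=\lambda(b^k)$ are complex numbers. By Newton's
identities, the polynomial $\prod_j(T-\eta_j(b))$ has complex
coefficients. Hence its roots $\eta_j(b)$ lie in $\C$.
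\end{proof}

\begin{proposition}\label{prop:fe}
Let $\lambda\colon\cA\to\C$ be a continuous linear functional. Suppose
that there are holomorphic functions $F,H\colon\cA\to\C$ with $H(0)=1$ and
\begin{equation}\label{eq:fe}
F(e^c)=e^{\lambda(c)}H(e^{-c})\quad\text{for}\quad c\in\cA .
\end{equation}
Then $n:=\lambda(\1)\in\N_0$, and $\lambda$ is a sum of $n$ elements of
$\hat\cA$.
\end{proposition}

\begin{proof}
Choose a real number $s$ so large that $H(e^{-s}\1)\neq0$. Comparing
\eqref{eq:fe} for $c=s\1$ and $c=(s+2\pi i)\1$, we find $e^{2\pi in}=1$,
so that $n\in\Z$.

Now let $c\in\cA$ and $a=e^c$. For $z\in\C^\times$, we apply \eqref{eq:fe}
to $c+(\log z)\1$ and expand both sides:
\[
\sum_{k\geq0}z^kF_k(a,\ldots,a)
=e^{\lambda(c)}\sum_{k\geq0}z^{n-k}H_k(a^{-1},\ldots,a^{-1}).
\]
The coefficient of $z^n$ on the right is $e^{\lambda(c)}\neq0$. By the
uniqueness of Laurent expansions, $n\geq0$, and $\Phi:=F_n$ satisfies
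\begin{equation}\label{eq:top}
\Phi(e^c,\ldots,e^c)=e^{\lambda(c)}\quad\text{for}\quad c\in\cA .
\end{equation}

If $n=0$, then $e^\lambda$ is constant and $\lambda=0$. Let $n\geq1$.
Since $\cA$ is commutative, differentiating \eqref{eq:top} in the
direction $b$ gives \eqref{eq:eigen} for $a_1=\cdots=a_n=e^c$. For fixed
$b$, both sides of \eqref{eq:eigen} are symmetric $n$-linear forms, and
the elements $e^c$ fill a neighborhood of $\1$. Therefore \eqref{eq:eigen}
holds for all $a_1,\ldots,a_n$. As $\Phi\neq0$ by \eqref{eq:top},
Lemma~\ref{lem:alg} applies.
\end{proof}

\begin{remark}
The factorization theorem \cite[Thm.~3.3]{NS11} is the special case $H=1$.
Indeed, let $F\colon\cA\to\C$ be holomorphic, multiplicative and non-zero.
Then $c\mapsto F(e^c)$ is a holomorphic character of $(\cA,+)$, hence of
the form $e^\lambda$. By the proposition, $F$ agrees with a product
$\eta_1\cdots\eta_n$ near $\1$, and hence everywhere.
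\end{remark}

\section{Line bundles and their sections}\label{sec:4}

For a holomorphic character $\chi$ of $P(\cA)$, the line bundle
$\cL_\chi=G(\cA)\times_\chi\C$ over $X(\cA)$ consists of the classes
$[g,z]=[gp^{-1},\chi(p)z]$, $p\in P(\cA)$. Its holomorphic sections are
the maps $gP(\cA)\mapsto[g,f(g)]$, where $f\colon G(\cA)\to\C$ is
holomorphic and
\begin{equation}\label{eq:equiv}
f(gp)=\chi(p)^{-1}f(g)\quad\text{for}\quad g\in G(\cA),\ p\in P(\cA).
\end{equation}
The space $\cO_\chi(G(\cA))$ of these functions is stable under left
translations.

We first recall the basic examples for $\cA=\C$. For
$\alpha\in\Pi_\Sigma$, let $V$ be the finite dimensional simple
$G(\C)$-module of lowest weight $-\omega_\alpha$, and let $v$ be a lowest
weight vector. It is annihilated by $\g_\beta$ for $\beta\in-\Delta^+$. It
is also annihilated by $\g_\beta$ for $\beta\in\Pi\setminus\Pi_\Sigma$,
because $\omega_\alpha(\check\beta)=0$. These root spaces and $\fh$
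generate $\fp$, so that $P(\C)$ preserves the line $\C v$. The relation
$p.v=\xi_\alpha(p)^{-1}v$ thus defines a holomorphic character
$\xi_\alpha$ of $P(\C)$ with $\Lie(\xi_\alpha)|_\fh=\omega_\alpha$. The
$\xi_\alpha$, $\alpha\in\Pi_\Sigma$, are the \emph{fundamental
characters}. If $\mu\in V^*$ satisfies $\mu(v)=1$, then
$f_\alpha(g):=\mu(g.v)$ belongs to $\cO_{\xi_\alpha}(G(\C))$, and
$f_\alpha(\1)=1$.

Each $\eta\in\hat\cA$ defines a homomorphism $\g(\cA)\to\g$,
$ax\mapsto\eta(a)x$. As $G(\cA)$ is $1$-connected, this is the derivative
of a holomorphic homomorphism $\phi^G_\eta\colon G(\cA)\to G(\C)$. It maps
$P(\cA)$ into $P(\C)$, and so descends to a holomorphic map
$\phi^X_\eta\colon X(\cA)\to X(\C)$. If
$\chi=\prod_j(\phi^G_{\eta_j})^*\xi_{\alpha_j}$, then the function
$\prod_j(f_{\alpha_j}\circ\phi^G_{\eta_j})$ lies in $\cO_\chi(G(\cA))$ and
has the value $1$ at $\1$. Hence the condition in the following theorem is
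sufficient.

\begin{theorem}[Neeb--Sepp\"anen]\label{thm:main}
For a holomorphic character $\chi\colon P(\cA)\to\C^\times$, the bundle
$\cL_\chi$ has a non-zero holomorphic section if and only if
\begin{equation}\label{eq:prod}
\chi=\prod_{j=1}^m(\phi^G_{\eta_j})^*\xi_j
\end{equation}
for some $m\in\N_0$, homomorphisms $\eta_1,\ldots,\eta_m\in\hat\cA$ and
fundamental characters $\xi_1,\ldots,\xi_m$ of $P(\C)$. In this case
$\cL_\chi\cong\bigotimes_{j=1}^m(\phi^X_{\eta_j})^*\cL_{\xi_j}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

\subsection{The change of charts}

For $\alpha\in\Pi_\Sigma$ we put $h=\check\alpha$ and choose
$x\in\g_\alpha$ and $y\in\g_{-\alpha}$ with $[x,y]=h$. Then $[h,x]=2x$,
$[h,y]=-2y$ and $h,y\in\fp$. Consider the element
\[
w:=\exp(-y)\exp(x)\exp(-y)\in G(\cA).
\]

\begin{lemma}\label{lem:weyl}
For every $c\in\cA$, the following identity holds in $G(\cA)$:
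\begin{equation}\label{eq:weyl}
\exp(e^cy)\,w\,\exp(ch)=\exp(e^{-c}x)\exp(-e^cy).
\end{equation}
\end{lemma}

\begin{proof}
The three factors of $\Ad(w)=e^{-\ad y}e^{\ad x}e^{-\ad y}$ are
$\cA$-linear, and they act successively by
\[
h\mapsto h-2y\mapsto-h-2y\mapsto-h .
\]
Hence $t:=\exp(-\frac12ch)$ satisfies $wt^{-1}w^{-1}=t$, so that
$twt^{-1}=wt^{-2}=w\exp(ch)$. We also have $\Ad(t)x=e^{-c}x$ and
$\Ad(t)y=e^cy$. Conjugating the relation $\exp(y)\,w=\exp(x)\exp(-y)$ by
$t$ therefore gives \eqref{eq:weyl}.
\end{proof}

\begin{remark}
In $\SL_2(\cA)$, with $a=e^c$, formula \eqref{eq:weyl} reads
\[
\pmat{1&0\\a&1}\pmat{0&1\\-1&0}\pmat{a&0\\0&a^{-1}}
=\pmat{1&a^{-1}\\0&1}\pmat{1&0\\-a&1}.
\]
It expresses the change of coordinates $a\mapsto a^{-1}$ between the two
standard affine charts of the projective line over $\cA$.
\end{remark}

\subsection{The factorization of the character}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
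Sufficiency was shown in Section~\ref{sec:4}. For the converse, let
$0\neq f\in\cO_\chi(G(\cA))$. After a left translation and a rescaling we
may assume that $f(\1)=1$. Fix $\alpha\in\Pi_\Sigma$, take $x,y,h,w$ as
above, and define holomorphic functions on $\cA$ by
\[
F(a):=f(\exp(ay)\,w)\quad\text{and}\quad H(a):=f(\exp(ax)).
\]
Then $H(0)=1$. On each side of \eqref{eq:weyl} the last factor lies in
$P(\cA)$. We have $\chi(\exp(ch))=e^{\lambda^\chi_\alpha(c)}$ by
\eqref{eq:lambda}, and $\chi(\exp(-e^cy))=1$ by Lemma~\ref{lem:char}.
Applying $f$ to \eqref{eq:weyl} and using \eqref{eq:equiv}, we obtain
\[
e^{-\lambda^\chi_\alpha(c)}F(e^c)=H(e^{-c})\quad\text{for}\quad c\in\cA .
\]
By Proposition~\ref{prop:fe}, there are $n_\alpha\in\N_0$ and
$\eta_{\alpha,j}\in\hat\cA$ with
$\lambda^\chi_\alpha=\sum_{j=1}^{n_\alpha}\eta_{\alpha,j}$.

Having done this for each $\alpha\in\Pi_\Sigma$, we put
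\[
\chi':=\prod_{\alpha\in\Pi_\Sigma}\prod_{j=1}^{n_\alpha}
(\phi^G_{\eta_{\alpha,j}})^*\xi_\alpha .
\]
For $\beta\in\Pi_\Sigma$ and $c\in\cA$ we then have
\[
\lambda^{\chi'}_\beta(c)
=\sum_{\alpha,j}\eta_{\alpha,j}(c)\,\omega_\alpha(\check\beta)
=\sum_j\eta_{\beta,j}(c)=\lambda^\chi_\beta(c).
\]
Lemma~\ref{lem:char} gives $\chi=\chi'$, which is \eqref{eq:prod}.

Finally, if \eqref{eq:prod} holds, then
\[
[g,z]\mapsto
z\,[\phi^G_{\eta_1}(g),1]\otimes\cdots\otimes[\phi^G_{\eta_m}(g),1],
\]
taken in the fiber over $gP(\cA)$, is a well-defined holomorphic bundle
map $\cL_\chi\to\bigotimes_j(\phi^X_{\eta_j})^*\cL_{\xi_j}$. It is
non-zero on each fiber, and hence an isomorphism.
\end{proof}

\end{document}
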